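\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\eps{\varepsilon}
\def\dif{\mathrm d}
\def\cA{\mathcal A}
\def\cH{\mathcal H}
\def\cM{\mathcal M}
\def\cN{\mathcal N}
\def\sF{\mathscr F}
\def\sG{\mathscr G}
\def\sL{\mathscr L}
\allowdisplaybreaks

\begin{document}

\title[Stable-like SDEs with critical Sobolev coefficients]{SDEs with multiplicative stable-like noise and critical Sobolev coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $\dif X_t=\sigma(t,X_{t-})\dif Z_t+b(t,X_t)\dif t$ in $\R^d$, $d\geq2$. Here $Z$ is a non-degenerate $\alpha$-stable-like process, $0<\alpha<2$, whose L\'evy measure may be singular, $\sigma$ and $\sigma^{-1}$ are bounded, and $b$ is bounded and H\"older continuous of order greater than $1-\alpha/2$. We prove that the condition $\nabla\sigma\in L^q_tL^p_x$ guarantees a pathwise unique strong solution from every starting point if and only if $d/p+\alpha/q\leq1$ and $(p,q)\neq(d,\infty)$. For time-independent $\sigma$ the sharp condition is $\nabla\sigma\in L^d$, for every $\alpha$. The main tool is an endpoint Krylov estimate that holds for all weak solutions.

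\bigskip
\noindent{\bf Keywords and Phrases:} Stable noise, Sobolev coefficients, pathwise uniqueness, Krylov estimate, critical exponent
\end{abstract}

\maketitle

\section{Introduction and Main Results}

Let $d\geq2$, $\alpha\in(0,2)$ and $\Lambda\geq1$. Consider the stochastic differential equation (SDE)
\begin{align}\label{sde}
\dif X_t=\sigma(t,X_{t-})\dif Z_t+b(t,X_t)\dif t,\qquad X_0=x\in\R^d,
\end{align}
where $Z$ is a L\'evy process in $\R^d$ with L\'evy measure $\nu$ and no Gaussian part. Our aim is to find exactly how much integrability of $\nabla\sigma$ is needed for \eqref{sde} to have a unique strong solution.

For $\rho>0$, let $Z^{>\rho}$ be the sum of the jumps of $Z$ that are longer than $\rho$, and put $Z^{\leq\rho}:=Z-Z^{>\rho}$ and $m_\rho:=\E Z_1^{\leq\rho}$. We assume:

\medskip\noindent{\bf (HZ)} There is a measure $\Sigma$ on $\mathbb S^{d-1}$ of mass at most $\Lambda$ such that, for all Borel sets $\Gamma$, all $\rho>0$ and all $\xi\in\R^d$,
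\begin{gather*}
\nu(\Gamma)\leq\int_{\mathbb S^{d-1}}\int_0^\infty1_\Gamma(se)\frac{\dif s}{s^{1+\alpha}}\Sigma(\dif e),\\
\int_{|z|\leq\rho}|\xi\cdot z|^2\nu(\dif z)\geq\Lambda^{-1}\rho^{2-\alpha}|\xi|^2,\qquad |m_\rho|\leq\Lambda\rho^{1-\alpha}.
\end{gather*}
This holds, with a suitable $\Lambda$, for every strictly $\alpha$-stable process whose L\'evy measure is not carried by a hyperplane. Cylindrical and non-symmetric processes are included. It also holds for symmetric processes with $\nu(\dif z)\asymp|z|^{-d-\alpha}\dif z$.

Let $\cA$ be the set of $d\times d$ matrices $A$ with $|A|,|A^{-1}|\leq\Lambda$, and let $\|g\|_{d,\infty}:=\sup_{s>0}s|\{|g|>s\}|^{1/d}$. Throughout, $\sigma:\R_+\times\R^d\to\cA$ is Borel and $\sigma(t,\cdot)\in W^{1,1}_{loc}(\R^d)$. We always use a precise representative: if the mean of $|\sigma(t,\cdot)-A|$ over $B(x,\rho)$ tends to $0$ as $\rho\to0$, then $\sigma(t,x)=A$. The hypotheses on the coefficients are the following.

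\medskip\noindent{\bf (H$\sigma$)$_\eps$} $|\nabla\sigma(t,x)|\leq g(t,x)+\lambda(t)$ for Borel functions $g,\lambda\geq0$ with $\sup_t\|g(t,\cdot)\|_{d,\infty}\leq\eps$ and $\lambda\in L^\alpha_{loc}(\R_+)$.

\medskip\noindent{\bf (Hb)$_\beta$} $b$ is bounded and Borel, and $[b]_\beta:=\sup_{t,\,x\neq y}|b(t,x)-b(t,y)|/|x-y|^\beta<\infty$.

\medskip
A (weak) solution is a c\`adl\`ag adapted process that satisfies \eqref{sde} on some filtered probability space on which $Z$ is an $(\sF_t)$-L\'evy process. No a priori bound on its law is assumed. Our first result controls the occupation measure of every such solution.

\begin{theorem}\label{main1}
Let $\beta\in((1-\alpha)^+,1)$. There is $\eps=\eps(d,\alpha,\beta,\Lambda)>0$ with the following property. Under {\rm(HZ), (H$\sigma$)$_\eps$} and {\rm(Hb)$_\beta$}, every solution of \eqref{sde} satisfies, for all $T>0$ and all Borel sets $A\subset[0,T]\times\R^d$,
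\begin{align}\label{kry}
\E\int_0^T1_A(t,X_t)\dif t\leq C_T\sup_{t\leq T}\big|\{y:(t,y)\in A\}\big|^{\alpha/d}.
\end{align}
The constant $C_T$ depends only on $d,\alpha,\beta,\Lambda,[b]_\beta,\lambda$ and $T$.
\end{theorem}

In particular, the occupation density up to time $T$ lies in weak $L^{d/(d-\alpha)}$. The Green function $c|y|^{\alpha-d}$ of the isotropic stable process shows that this cannot be improved. It is this endpoint bound that leads to our main theorem.

\begin{theorem}\label{main2}
Let $\beta\in(1-\alpha/2,1)$. There is $\eps=\eps(d,\alpha,\beta,\Lambda)>0$ such that, under {\rm(HZ), (H$\sigma$)$_\eps$} and {\rm(Hb)$_\beta$}, SDE \eqref{sde} has a strong solution for every $x\in\R^d$, and pathwise uniqueness holds among all solutions.
\end{theorem}

The smallness assumption disappears in the usual Lebesgue scales.

\begin{corollary}\label{cor}
Assume {\rm(HZ)} and {\rm(Hb)$_\beta$} with $\beta\in(1-\alpha/2,1)$. The conclusions of Theorem \ref{main2} hold in each of the following cases:
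\begin{enumerate}[(a)]
\item $\nabla\sigma\in L^q_{loc}(\R_+;L^p(\R^d))$ with $p\in(d,\infty]$ and $d/p+\alpha/q\leq1$;
\item $\sigma$ does not depend on $t$ and $\nabla\sigma\in L^d(\R^d)+L^\infty(\R^d)$.
\end{enumerate}
\end{corollary}

Neither range can be enlarged, for any $d\geq2$ and any $\alpha\in(0,2)$.

\begin{theorem}\label{main3}
Let $Z$ be isotropic $\alpha$-stable, $b=0$ and $x=0$. In each of the following classes there is a $\sigma$ with values in the orthogonal group for which \eqref{sde} has a weak solution that is unique in law, but has no strong solution and fails pathwise uniqueness:
\begin{enumerate}[(a)]
\item $\sigma$ is smooth for $t>0$, and $|\nabla\sigma(t,y)|\leq Ct^{-1/\alpha}1_{\{|y|\leq Ct^{1/\alpha}\}}$ for some $C$;
\item $\sigma$ does not depend on $t$ and $\nabla\sigma\in L^p(\R^d)+L^\infty(\R^d)$, where $p\in[1,d)$ is given.
\end{enumerate}
In case {\rm(a)}, $\nabla\sigma\in L^q_{loc}(\R_+;L^p(\R^d))$ whenever $d/p+\alpha/q>1$, and also for $(p,q)=(d,\infty)$.
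\end{theorem}

For Brownian noise the corresponding theory is well developed. After the work of Krylov and R\"ockner \cite{KR} on additive noise, Zhang \cite{Zh} treated uniformly continuous $\sigma$ with $\nabla\sigma\in L^q_tL^p_x$ and $d/p+2/q<1$. Krylov \cite{Kr1} reached the critical space $W^{1,d}$. Morrey and form-bounded gradients were then treated by Krylov \cite{Kr2}, Boutiah and Kinzebulatov \cite{BK}, and Luo and Zhao \cite{LZ}. The splitting in (H$\sigma$)$_\eps$ is modelled on \cite{Kr2}.

Much less was known for stable noise. The condition $\beta>1-\alpha/2$ goes back to Priola \cite{Pr}, for additive noise and $\alpha\geq1$. Chen, Zhang and Zhao \cite{CZZ} extended his theorem to all $\alpha\in(0,2)$ and to multiplicative noise with \emph{Lipschitz} $\sigma$. For Sobolev coefficients, the closest results that we know are the following.
\begin{itemize}
\item Chen and Zhang \cite{CZ} proved pathwise uniqueness for $\dif X_t=\sigma(X_{t-})\dif Z_t$, with possibly singular $\nu$, when $\sigma\in W^{1,p}_{loc}$ and $p>d(1+\alpha\wedge1)$.
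\item Xie and Zhang \cite[Theorem 2.4]{XZ} treated isotropic noise with $\alpha\in(1,2)$ and H\"older continuous $\sigma$ under the condition $d/p+\alpha/q<\alpha/2$. They also allow unbounded Sobolev drifts, which we do not consider.
\item Xie \cite{X} studied a Cauchy-type equation in which the state enters through the jump intensity, and found that an exponent $p>d$ suffices there. In \cite[Remark 1.5]{X} he suggested that multiplicative noise as in \eqref{sde} should instead require $p>2d/\alpha$.
\end{itemize}
Corollary \ref{cor} and Theorem \ref{main3} settle this question. The exponent is $d$ for every $\alpha$, and the endpoint is admissible.

\begin{remark}\rm
Theorem \ref{main2} allows discontinuous coefficients, such as $\sigma(y)=I+c\,y\otimes y/|y|^2$ with small $c$. It does so even when the noise is cylindrical and $\alpha\leq1$, so that the drift is not of lower order in the generator.
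\end{remark}

We now describe the difficulties and the ideas that we borrow. Since $\sigma$ may be discontinuous and $\nu$ singular, neither heat kernel bounds nor the Schauder estimates behind Zvonkin's transformation are available. We use neither.

To prove Theorem \ref{main1}, we compare the solution at each frequency with a process whose coefficients are frozen, in the spirit of Debussche and Fournier \cite{DF}. Every error is bounded by a small multiple of the unknown constant in \eqref{kry} and is then absorbed. The long jumps are exactly critical in this scheme. The gain that we need comes from the absolute continuity of $\nu$ in the radial variable.

To prove Theorem \ref{main2}, we estimate the logarithm of the distance between two solutions, as Crippa and De Lellis \cite{CD} did for ODEs and Champagnat and Jabin \cite{CJ} did for diffusions. The noise then costs $|\nabla\sigma|^\alpha$ rather than $|\nabla\sigma|^2$, which explains the exponent $d$. The drift is handled by conditioning with a time lag, an idea related to stochastic sewing \cite{Le}. The self-similar form of the example in Theorem \ref{main3}(a) is suggested by the Brownian example with singular drift in \cite{LZ}, although our proof is different.

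Section 2 contains the proof of Theorem \ref{main1}, and Section 3 the proofs of the other results. The letters $C,c$ denote positive constants that may change from line to line. In Sections 2 and 3.1 they depend only on $d,\alpha,\beta,\Lambda$ and on any displayed index. They never depend on $\eps$. For a kernel $\psi$ we write $\psi_r:=r^{-d}\psi(\cdot/r)$, and all convolutions act in space.

\section{Occupation measure of weak solutions}

\subsection{Preliminaries}

If $X$ is a solution, then $\rho^{-1}X_{t_0+\rho^\alpha t}$ solves an equation of the same form. This rescaling preserves (HZ) and the bound on $g$. It replaces $[b]_\beta$ by at most $\rho^{\alpha+\beta-1}[b]_\beta$, and $\int_0^1\lambda^\alpha$ by $\int_{t_0}^{t_0+\rho^\alpha}\lambda^\alpha$. After cutting $[0,T]$ into short intervals, we may therefore work on $[0,1]$, with an arbitrary random initial value, and assume
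\begin{align}\label{norm}
\sup_t\|g(t,\cdot)\|_{d,\infty}\leq\eps,\qquad[b]_\beta\leq\eps,\qquad\int_0^1\lambda^\alpha\dif t\leq1.
\end{align}
Here $\eps\in(0,1]$ will be decreased finitely many times. We fix a solution $X$ and set
$$
\mu(F):=\E\int_0^1F(t,X_t)\dif t.
$$

By (HZ), $\nu(|z|>\rho)\leq C\rho^{-\alpha}$, and $\int_{|z|\leq\rho}|z|^n\nu(\dif z)\leq C\rho^{n-\alpha}$ for $n\geq2$. For a matrix $A$, the generator of $AZ$ can be written, with any $\rho>0$, as
\begin{align}\label{gen}
\sL_Af(x)=\int\big[f(x+Az)-f(x)-1_{|z|\leq\rho}Az\cdot\nabla f(x)\big]\nu(\dif z)+Am_\rho\cdot\nabla f(x).
\end{align}
We begin with some standard bounds on stochastic integrals.

\begin{lemma}\label{int}
Let $H$ be a bounded predictable matrix-valued process, and let $s\leq t$ and $a>0$. Then
\begin{align}\label{tail}
\P\Big(\sup_{u\in[s,t]}\Big|\int_s^uH\dif Z\Big|>a\Big)\leq Ca^{-\alpha}\,\E\int_s^t|H_u|^\alpha\dif u.
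\end{align}
If $t-s\leq\rho^\alpha$, then $J:=\sup_{u\in[s,t]}|\int_s^uH\dif Z^{\leq\rho}|$ satisfies
\begin{align}\label{mom}
\E J^2\leq C\rho^{2-\alpha}\,\E\int_s^t|H_u|^2\dif u,\qquad \E J^n\leq C_n\|H\|_\infty^n\rho^n\quad(n\geq1).
\end{align}
The same bounds hold conditionally on $\sF_s$, also when $s$ is a stopping time.
\end{lemma}

\begin{proof}
For \eqref{tail}, split the jumps at $|z|=a/|H_u|$, and put $I:=\E\int_s^t|H_u|^\alpha\dif u$. A longer jump occurs with probability at most $Ca^{-\alpha}I$. The compensated sum of the shorter jumps has second moment at most $Ca^{2-\alpha}I$. The remaining drift has expected variation at most $Ca^{1-\alpha}I$. Now apply the inequalities of Doob and Chebyshev. The bounds \eqref{mom} follow from the inequalities of Doob and Kunita together with $|m_\rho|\leq\Lambda\rho^{1-\alpha}$.
\end{proof}

Let $\cM$ be the Hardy--Littlewood maximal operator in space. It is bounded on weak $L^d$, so
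\begin{align}\label{max}
|\{\cM g(t,\cdot)>s\}|\leq C(\eps/s)^d.
\end{align}
We measure the oscillation of $\sigma$ by
$$
a_\rho(t,x):=\frac{\rho}{|B(x,\rho)|}\int_{B(x,\rho)}g(t,y)\dif y,\quad
\omega_\rho:=\sum_{i\geq0}a_{2^{-i}\rho},\quad
\Omega_\ell:=1\wedge(\omega_{2\ell}+\ell\lambda).
$$
Note that $a_\rho\leq C\eps$ and $\omega_\rho\leq2\rho\,\cM g$.

\begin{lemma}\label{osc}
For each $\ell>0$ there is a Borel map $\sigma_\ell$ with values in $\cA$ such that
\begin{align}\label{osc1}
|\sigma(t,x)-\sigma_\ell(t,y)|\leq C\Omega_\ell(t,x)\quad\text{whenever }|x-y|\leq\ell.
\end{align}
Consequently, for all $t,x,y$ with $x\ne y$,
\begin{align}\label{osc2}
|\sigma(t,x)-\sigma(t,y)|\leq C|x-y|\big(\cM g(t,x)+\cM g(t,y)+\lambda(t)\big).
\end{align}
\end{lemma}

\begin{proof}
Fix $t$, and let $\bar\sigma_\rho(x)$ be the mean of $\sigma$ over $B(x,\rho)$. By Poincar\'e's inequality, the mean of $|\sigma-\bar\sigma_\rho(x)|$ over this ball is at most $C(a_\rho(x)+\rho\lambda)$. Suppose that $\omega_{2\ell}(x)<\infty$. Summing over $\rho=2^{1-i}\ell$ and using that $\sigma$ is a precise representative, we get
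$$
|\sigma(x)-\bar\sigma_{2\ell}(x)|\leq C(\omega_{2\ell}(x)+\ell\lambda).
$$
Since $B(y,\ell)\subset B(x,2\ell)$, the same bound holds for $|\sigma(x)-\bar\sigma_\ell(y)|$. Let $\sigma_\ell$ be a Borel choice of a point of the compact set $\cA$ nearest to $\bar\sigma_\ell$. Then $|\sigma(x)-\sigma_\ell(y)|\leq2\Lambda\wedge2|\sigma(x)-\bar\sigma_\ell(y)|$, which proves \eqref{osc1}. For \eqref{osc2}, apply \eqref{osc1} with $\ell=|x-y|$ to the pairs $(x,y)$ and $(y,y)$.
\end{proof}

The next bound is crude, but it uses no regularity of $\sigma$. It will justify the absorption argument.

\begin{lemma}\label{frost}
There is $\gamma_0\in(0,1)$ such that, for small $\eps$,
$$
\P(|X_t-x|\leq\rho)\leq C(\rho^\alpha/t)^{\gamma_0},\qquad t,\rho\in(0,1],\ x\in\R^d.
$$
\end{lemma}

\begin{proof}
Put $\langle y\rangle:=(1+|y|^2)^{1/2}$ and $\Theta(y):=\langle y\rangle^{-\alpha}$, and let $A\in\cA$. Formula \eqref{gen}, with cut-off radius $\langle y\rangle/(2\Lambda)$, gives $|\sL_A\Theta|\leq C\Theta$. By (HZ) we also have $\sL_A\Theta(0)\leq-2c$ and $|\nabla\sL_A\Theta|\leq C$. Hence $\sL_A\Theta\leq-c\Theta$ on a ball $\{|y|\leq y_0\}$. These constants are the same for all rescalings of $Z$.

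By Peano's theorem there is a path with $\dot x_u=b(u,x_u)$ and $x_t=x$. For $M\geq1$ and $u\in[0,t]$, set
$$
\tau:=t-u+\rho^\alpha,\qquad y:=(M\tau)^{-1/\alpha}(X_u-x_u).
$$
We have $\tau\leq2$, $\alpha+\beta>1$ and $|y|^\beta|\nabla\Theta|\leq C\Theta$. So, by It\^o's formula, the drift of $\tau^{-\gamma_0}\Theta(y)$ is at most
$$
\tau^{-\gamma_0-1}\Theta(y)\Big[\gamma_0+C\eps-\frac{|y|^2}{\langle y\rangle^2}+\frac{C1_{|y|>y_0}-c1_{|y|\leq y_0}}{M}\Big].
$$
The bracket is negative if we first take $M$ large and then $\gamma_0$ and $\eps$ small. Thus $\tau^{-\gamma_0}\Theta(y)$ is a supermartingale. Comparing its expectations at $u=0$ and $u=t$ proves the lemma.
\end{proof}

\subsection{The frozen process}\label{frozen}

Given $r\in(0,1]$ and $R\geq2$, put
$$
Q:=R^{\alpha/(4d)},\qquad h:=Qr^\alpha,\qquad\ell:=R^2r.
$$
Then $h\leq(Rr)^\alpha$ and $h\leq Rr^\alpha$. We call a jump of $Z$ \emph{large} if it is longer than $Rr$, and we abbreviate $Z^>:=Z^{>Rr}$ and $Z^\leq:=Z^{\leq Rr}$. Let $\varphi$ be a smooth probability density supported in the unit ball, and let $b^r:=\varphi_r*b$. Then
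\begin{align}\label{br}
|b(t,x)-b^r(t,y)|\leq\eps(r+|x-y|)^\beta,\qquad|\nabla b^r|\leq C\eps r^{\beta-1}.
\end{align}

Fix $t\in[h,1]$ and put $s:=t-h$. For $u\in[s,t]$ define
\begin{gather*}
\theta_u=X_s+\int_s^ub^r(w,\theta_w)\dif w+\int_s^u\sigma_\ell(w,\theta_{w-})\dif Z^>_w,\\
S_u:=\int_s^u\sigma_\ell(w,\theta_{w-})\dif Z^\leq_w,\qquad\hat X_u:=\theta_u+S_u.
\end{gather*}
The first equation is an ODE with finitely many jumps. Its solution is measurable with respect to the $\sigma$-field $\sG$ generated by $\sF_s$ and the increments of $Z^>$ after time $s$. Let
$$
\zeta:=\inf\{u\geq s:|X_u-\theta_u|>\ell\},\qquad H_u:=\big(\sigma(u,X_{u-})-\sigma_\ell(u,\theta_{u-})\big)1_{u\leq\zeta}.
$$
By \eqref{br} and \eqref{osc1}, for $u\leq t\wedge\zeta$,
\begin{align}\label{err}
|X_u-\hat X_u|\leq2\eps R^3r^{\alpha+\beta}+\Big|\int_s^uH\dif Z\Big|,\qquad|H_u|\leq C\Omega_\ell(u,X_{u-}).
\end{align}

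We say that a bounded function on $\R^d$ \emph{has frequency $1/r$} if its Fourier transform is supported in $\{1/2\leq r|\xi|\leq2\}$.

\begin{lemma}\label{smooth}
If $f$ has frequency $1/r$, then $|\E[f(\hat X_t)\,|\,\sG]|\leq C_nR^{-n}\|f\|_\infty$ for every $n\geq1$. Here $f$ may be random, provided it is $\sF_s$-measurable.
\end{lemma}

\begin{proof}
Write $f=f*\psi_r$, where $\hat\psi$ is smooth and supported in $\{1/4\leq|\xi|\leq4\}$. Then $\E[f(\hat X_t)|\sG]=f*k(\theta_t)$, where $k(y):=\E[\psi_r(y+S_t)|\sG]$. Given $\sG$, the variable $S_t$ is the integral of a deterministic $\cA$-valued function $A_u$ against $Z^\leq$. So for $1/4\leq r|\xi|\leq4$, (HZ) gives
$$
\big|\E[e^{i\xi\cdot S_t}|\sG]\big|\leq\exp\Big(-\int_s^t\!\int_{|z|\leq r/(4\Lambda)}\big(1-\cos(\xi\cdot A_uz)\big)\nu(\dif z)\dif u\Big)\leq e^{-cQ}.
$$
Hence $\|k\|_\infty\leq Cr^{-d}e^{-cQ}$. By \eqref{mom} we also have $\int|y||k(y)|\dif y\leq CRr$. Splitting the integral at $|y|=R^{n+1}r$, we obtain
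$$
\|k\|_1\leq CR^{(n+1)d}e^{-cQ}+CR^{-n}\leq C_nR^{-n}.\qedhere
$$
\end{proof}

\subsection{Proof of Theorem \ref{main1}}

For a function $F$ on $[0,1]\times\R^d$, define
$$
F^{*r}(t,x):=\sup_{|y-x|<r}|F(t,y)|,\qquad\|F\|_{(r)}:=\sup_t\int F^{*r}(t,x)\dif x.
$$
If $F$ is Borel, then so is $F^{*r}$ after a null set of times is discarded. A covering argument gives $\|F\|_{(Lr)}\leq CL^d\|F\|_{(r)}$ for $L\geq1$. The constant in \eqref{kry} at resolution $r$ is
$$
K(r):=\sup\big\{\mu(A)\,\|1_A\|_{(r)}^{-\alpha/d}:\ A\neq\emptyset\text{ Borel}\big\}.
$$
It is non-increasing in $r$. Since $\|1_{\{|F|>a\}}\|_{(r)}\leq\|F\|_{(r)}/a$ and $\alpha<d$, integration in $a$ yields
\begin{align}\label{star}
\mu(|F|)\leq CK(r)\|F\|_\infty^{1-\alpha/d}\|F\|_{(r)}^{\alpha/d}.
\end{align}

If $\|1_A\|_{(r)}=v$, then each time section of $A$ is covered by $Cvr^{-d}$ balls of radius $r$. Lemma \ref{frost} and the inequality $1\wedge a\leq a^{\alpha/d}$ then show that $K(r)\leq Cr^{\gamma-\alpha}$ for $r\leq1$, where $\gamma:=\gamma_0\alpha^2/d\in(0,\alpha)$. Therefore
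$$
\tilde K(r):=\sup_{0<\kappa\leq1}\kappa^{\alpha-\gamma}K(\kappa r)
$$
is finite for every $r>0$. It is non-increasing, and $K\leq\tilde K$.

\begin{lemma}\label{bad}
For every $\ell>0$ we have $\mu(\Omega_\ell^2)\leq C\ell^\alpha\big(1+\eps^\alpha\tilde K(\ell)\big)$.
\end{lemma}

\begin{proof}
If $a_\rho(t,x)>\kappa$, then $\cM g(t,\cdot)>2^{-d}\kappa/\rho$ on $B(x,\rho)$. By \eqref{max}, it follows that $\mu(a_\rho>\kappa)\leq CK(\rho)(\eps\rho/\kappa)^\alpha$. Write $\kappa=\sum_{i\geq0}\kappa_i$ with $\kappa_i=c\kappa2^{-i\gamma/(2\alpha)}$. Since $K(2^{1-i}\ell)\leq2^{i(\alpha-\gamma)}\tilde K(\ell)$, we get
$$
\mu(\omega_{2\ell}>\kappa)\leq\sum_{i\geq0}\mu(a_{2^{1-i}\ell}>\kappa_i)\leq C\tilde K(\ell)(\eps\ell/\kappa)^\alpha\sum_{i\geq0}2^{-i\gamma/2}.
$$
Now integrate against $\kappa\,\dif\kappa$ over $(0,1)$, and use $1\wedge(\ell\lambda)^2\leq(\ell\lambda)^\alpha$.
\end{proof}

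The key estimate concerns a single frequency.

\begin{lemma}\label{key}
Let $r\in(0,1]$ and $R\geq2$ satisfy $4\eps R^8r^{\alpha+\beta-1}\leq1$. Suppose that $f(t,\cdot)$ has frequency $1/r$ for every $t$, and that $\bar f:=|f|+r|\nabla f|$ satisfies $\bar f\leq1$ and $\|\bar f\|_{(r)}\leq v$. Then
$$
|\mu(f)|\leq CR^{17}r^\alpha\big(1+\eps^\alpha\tilde K(r)\big)+CR^{-\alpha/(4d)}K(r)v^{\alpha/d}.
$$
\end{lemma}

\begin{proof}
We use the notation of Section \ref{frozen}. The times $t<h$ contribute at most $h\leq Rr^\alpha$, so we only consider $t\in[h,1]$.

Let $\phi_{s,t}$ be the flow of $b^r$. Since $\eps hr^{\beta-1}\leq1/2$, the maps $\phi_{s,s+u}$ with $u\leq h$ are uniformly bi-Lipschitz. Moreover, \eqref{br} gives $|b(u,x)-b^r(u,y)|\leq\eps r^{\beta-1}(r+|x-y|)$. Hence, pathwise, for $0\leq t-\tau\leq h$,
\begin{align}\label{disp}
\sup_{u\in[\tau,t]}|X_u-\phi_{\tau,u}(X_\tau)|\leq V_\tau:=r+2\sup_{u\in[\tau,t]}\Big|\int_\tau^u\sigma(w,X_{w-})\dif Z_w\Big|.
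\end{align}
For $L\geq1$ and $u\in[0,h]$, let
$$
F_{L,u}(s,x):=\bar f^{\,*2Lr}\big(s+u,\phi_{s,s+u}(x)\big)
$$
if $s+u\leq1$, and $F_{L,u}(s,x):=0$ otherwise. Then
\begin{align}\label{FL}
0\leq F_{L,u}\leq1,\qquad\|F_{L,u}\|_{(r)}\leq CL^dv.
\end{align}
Let $B_t$ be the event that a large jump occurs in $(t-h,t]$.

\medskip
{\it Step 1: no large jump.} Put $s=t-h$, $F_L:=F_{L,h}(s,X_s)$ and $V:=V_s+|S_t|$, and write $f$ for $f(t,\cdot)$. On $B_t^c$ we have $\theta_u=\phi_{s,u}(X_s)$, and both $X_t$ and $\hat X_t$ lie within distance $V$ of $\theta_t$. By \eqref{mom},
$$
\P(B_t^c,\,V>Lr\,|\,\sF_s)\leq C(R/L)^5.
$$
Decomposing according to $Lr<V\leq2Lr$, we find
$$
\E\big[|f(X_t)|+|f(\hat X_t)|;\,B_t^c,\,V>\ell\big]\leq C\sum_{L=2^kR^2,\ k\geq0}(R/L)^5\,\E F_L=:C\Gamma_t.
$$

On $B_t^c\cap\{V\leq\ell\}$ we have $\zeta\geq t$ and
$$
|f(X_t)-f(\hat X_t)|\leq R^{-5}F_{R^2}+2\cdot1_{\{|X_t-\hat X_t|>R^{-5}r\}}.
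$$
By \eqref{err} and the assumption on $R$, the last indicator vanishes there unless $|\int_s^tH\dif Z^\leq|>R^{-5}r/2$. By \eqref{mom}, this event has probability at most $CR^{12}r^{-\alpha}\E\int_s^t\Omega_\ell^2(u,X_u)\dif u$.

Finally, $B_t\in\sG$, and on $B_t^c$ Lemma \ref{smooth} gives
$$
|\E[f(\hat X_t)|\sG]|\leq(C_nR^{-n})\wedge F_{R^2}+\E\big[|f(\hat X_t)|1_{V>\ell}\,\big|\,\sG\big].
$$
Together, these bounds yield
\begin{align*}
|\E[f(X_t);B_t^c]|\leq{}&\E\big[(C_nR^{-n})\wedge F_{R^2}\big]+R^{-5}\E F_{R^2}+C\Gamma_t\\
&+CR^{12}r^{-\alpha}\,\E\int_s^t\Omega_\ell^2(u,X_u)\dif u.
\end{align*}
Choose $n$ with $n(1-\alpha/d)\geq5$ and integrate in $t$. By \eqref{star} and \eqref{FL}, each of the first three terms contributes at most $CR^{2\alpha-5}K(r)v^{\alpha/d}$. The last term contributes at most $CR^{13}\mu(\Omega_\ell^2)$. By Lemma \ref{bad},
\begin{align}\label{step1}
\int_h^1|\E[f(t,X_t);B_t^c]|\dif t\leq CR^{-1}K(r)v^{\alpha/d}+CR^{17}r^\alpha\big(1+\eps^\alpha\tilde K(r)\big).
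\end{align}

\medskip
{\it Step 2: at least one large jump.} Let $\tau_1<\tau_2<\cdots$ be the times of the large jumps, and put $\pi_L:=QL^{-\alpha}\wedge(R/L)^5$. On $\{t-h<\tau_i\leq t\}$, Lemma \ref{int} gives
$$
\P(V_{\tau_i}>Lr,\ \tau_{i+1}>t\,|\,\sF_{\tau_i})\leq C\pi_L\qquad(L\geq2).
$$
Since $\pi_1\geq1$, it follows from \eqref{disp} that
$$
\E\big[|f(t,X_t)|1_{\tau_{i+1}>t}\,\big|\,\sF_{\tau_i}\big]\leq C\sum_{L=1,2,4,\dots}\pi_LF_{L,t-\tau_i}(\tau_i,X_{\tau_i}).
$$
Define
$$
\cN_\rho F(s,x):=\int_{\rho<|z|\leq2\rho}F(s,x+\sigma(s,x)z)\nu(\dif z).
$$
We sum over $i$, apply the compensation formula and integrate in $t$. This gives
\begin{align}\label{comp}
\int_h^1\E[|f(t,X_t)|;B_t]\dif t\leq C\sum_L\pi_L\sum_{\rho=2^kRr,\ k\geq0}\int_0^h\mu(\cN_\rho F_{L,u})\dif u.
\end{align}

For $F\geq0$, the value $F(s,y)$ is at most the mean of $F^{*r}(s,\cdot)$ over $B(y,r)$. So for $\rho\geq r$, the first condition in (HZ) gives
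\begin{align*}
\cN_\rho F(s,x)&\leq C\rho^{-1-\alpha}\sup_{|e|=1}\int_0^{2\Lambda\rho}F(s,x+ae)\dif a\\
&\leq C\rho^{-1-\alpha}r^{1-d}\int_{B(x,3\Lambda\rho)}F^{*r}(s,y)\dif y.
\end{align*}
Consequently,
$$
\|\cN_\rho F\|_\infty\leq C\rho^{-\alpha}\|F\|_\infty,\qquad\|\cN_\rho F\|_{(r)}\leq C\rho^{-\alpha}(\rho/r)^{d-1}\|F\|_{(r)}.
$$
The exponent $d-1$, in place of $d$, is the radial gain. By \eqref{star} and \eqref{FL},
$$
\mu(\cN_\rho F_{L,u})\leq CK(r)\,r^{-\alpha}(\rho/r)^{-\alpha/d}L^\alpha v^{\alpha/d}.
$$
Splitting the sum at $L=R^2$ shows that $\sum_L\pi_LL^\alpha\leq CQ\log R$. Hence the right side of \eqref{comp} is at most
$$
CQ^2R^{-\alpha/d}(\log R)K(r)v^{\alpha/d}\leq CR^{-\alpha/(4d)}K(r)v^{\alpha/d}.
$$
Together with \eqref{step1}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Fix $r>0$ and a non-empty Borel set $A$ with $v:=\|1_A\|_{(r)}<\infty$. Note that $v\geq cr^d$. Choose $\delta>0$ with $17\delta<\alpha$ and $8\delta\leq\alpha+\beta-1$. For a large constant $M\geq2$, put
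$$
r_j:=2^{-j}Mv^{1/d},\qquad R_j:=M2^{\delta j}\qquad(j\geq0).
$$
Then $r_0\geq r$. If $r_0>1$, then $\mu(A)\leq1\leq M^\alpha v^{\alpha/d}$. So assume that $r_0\leq1$.

Take a Schwartz function $\psi\geq0$ with $\psi\geq|B(0,1)|^{-1}$ on $B(0,1)$ and with $\hat\psi$ supported in $\{|\xi|<1/2\}$. Then $f:=\psi_r*1_A^{*r}$ satisfies $1_A\leq f\leq C$ and $\|f(t,\cdot)\|_1\leq Cv$. Let $\chi$ be a Schwartz function with $\hat\chi=1$ on $\{|\xi|\leq1\}$ and $\hat\chi=0$ on $\{|\xi|\geq2\}$. Decompose $f=\sum_{j\geq0}f_j$, where
$$
f_0:=\chi_{r_0}*f,\qquad f_j:=(\chi_{r_j}-\chi_{2r_j})*f\quad(j\geq1).
$$

We have $|f_0|\leq CM^{-d}$ and $\|f_0\|_{(r_0)}\leq Cv$. So \eqref{star} gives $\mu(|f_0|)\leq CM^{\alpha-d}K(r)v^{\alpha/d}$. For $j\geq1$, the function $f_j$ vanishes unless $r_j>r$. If $4\eps M^8\leq1$, then Lemma \ref{key} applies to $f_j/C$ with the parameters $(r_j,R_j)$. Summing over $j$, we obtain
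$$
K(r)\leq CM^{19}+C\big(M^{19}\eps^\alpha+M^{\alpha-d}+M^{-\alpha/(4d)}\big)\tilde K(r).
$$
Choose first $M$ large and then $\eps$ small. Then $K(r)\leq C+\tilde K(r)/2$ for all $r>0$. Since $\kappa^{\alpha-\gamma}\tilde K(\kappa r)\leq\tilde K(r)$ for $\kappa\leq1$, this implies $\tilde K(r)\leq C+\tilde K(r)/2$. As $\tilde K(r)$ is finite, we conclude that $\sup_rK(r)\leq C$.

Now let $A$ be compact, with all time sections of measure less than $v$. As $r\downarrow0$, the sets $I_r:=\{t:\int1_A^{*r}(t,x)\dif x\leq v\}$ increase to $[0,1]$, and $\mu(A\cap(I_r\times\R^d))\leq Cv^{\alpha/d}$. Hence $\mu(A)\leq Cv^{\alpha/d}$. By inner regularity the same holds for Borel sets. Undoing the rescaling gives \eqref{kry}.
\end{proof}

\section{Strong solutions}

\subsection{A logarithmic estimate for two solutions}

In this subsection $\beta>1-\alpha/2$, and \eqref{norm} is in force. Apply Theorem \ref{main1} to the sets $\{\cM g>s\}$, use \eqref{max}, and integrate against $\alpha s^{\alpha-1}\dif s$. This gives
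\begin{align}\label{log}
\mu\big((\cM g\wedge\eta^{-1})^\alpha\big)\leq1+C\eps^\alpha\log(1/\eta),\qquad\eta\in(0,1].
\end{align}

Fix $\delta>0$ with $3\delta<\beta-1+\alpha/2$. For $j\geq1/\delta$ we now use the frozen process of Section \ref{frozen} with $r=r_j:=2^{-j}$ and $R=R_j:=r_j^{-\delta}$. We denote the corresponding time lag by $h_j$. Put $\kappa_j:=R_j^3r_j^{\alpha/2}$. Then
\begin{align}\label{sum}
h_j\leq h_j^{1/2}\leq\kappa_j,\qquad\sum_jr_j^{\beta-1}\kappa_j<\infty.
\end{align}

\begin{lemma}\label{approx}
Let $e_j(t):=\E[1\wedge(|X_t-\hat X_t|/r_j)]$, where $\hat X$ is started at time $t-h_j$. Then $\int_{h_j}^1e_j(t)\dif t\leq C\kappa_j$.
\end{lemma}

\begin{proof}
We drop the index $j$. By \eqref{mom}, $\P(\sup_u|S_u|>\ell/2)\leq C_nR^{-n}$. Outside this event, $\zeta\leq t$ implies $|X_\zeta-\hat X_\zeta|\geq\ell/2\geq r$. Hence \eqref{err} gives
$$
e(t)\leq C_nR^{-n}+2R^3r^{\alpha+\beta-1}+\E\Big[1\wedge r^{-1}\sup_{u\leq t}\Big|\int_s^uH\dif Z\Big|\Big].
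$$
For large $n$, the first two terms are at most $C\kappa$. Put $I_t:=r^{-\alpha}\E\int_{t-h}^t\Omega_\ell^\alpha(u,X_u)\dif u$. By \eqref{tail}, the third term is at most
$$
C\int_0^1\big(1\wedge a^{-\alpha}I_t\big)\dif a\leq C\int_0^1a^{-\alpha/2}I_t^{1/2}\dif a\leq CI_t^{1/2}.
$$
By \eqref{log}, $\mu(\Omega_\ell^\alpha)\leq C\ell^\alpha\log(e/\ell)\leq CR^5r^\alpha$. So $\int_h^1I_t\dif t\leq CR^6r^\alpha=C\kappa^2$, and the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

Let $Y$ be a second solution on the same space, with the same noise and with $Y_0=X_0$. For $\eta\in(0,1)$ put
\begin{gather*}
D:=X-Y,\qquad N(w):=(\eta^2+|w|^2)^{1/2},\\
G_t:=\frac{|\sigma(t,X_t)-\sigma(t,Y_t)|}{N(D_t)},\qquad\cH_{s,t}:=\E\int_s^tG_u^\alpha\dif u,\qquad\cH:=\cH_{0,1}.
\end{gather*}

\begin{proposition}\label{two}
With a constant independent of $\eta$,
$$
\E\sup_{t\leq1}\log\big(N(D_t)/\eta\big)\leq C(1+\cH).
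$$
\end{proposition}

\begin{proof}
We follow both the size and the direction of $D$, by means of
$$
W(w):=\big(\log N(w),\,w/N(w)\big)\in\R^{1+d}.
$$
Then $|\nabla W|\leq C/N$ and $|\nabla^2W|\leq C/N^2$. Writing $w=N(w)\cdot w/N(w)$, one also sees that
\begin{align}\label{rel}
1\wedge\frac{|w-w'|}{N(w')}\leq C|W(w)-W(w')|.
\end{align}

{\it Step 1: the noise.} We claim that, for every matrix $A$,
\begin{align}\label{noise}
|\sL_AW(w)|+\int|W(w+Az)-W(w)|^2\nu(\dif z)\leq C\big(|A|/N(w)\big)^\alpha.
\end{align}
After scaling $(w,\eta,A)$, we may assume that $N(w)=1$. Let $e$ be a unit vector. The increment $|W(w+ae)-W(w)|$ is at most $Ca$ for $0<a\leq1/2$. For all $a>0$ it is at most
$$
2+\log(1+a)+\log^+\big(1/|a+w\cdot e|\big).
$$
So its square has a bounded integral against $a^{-1-\alpha}\dif a$. By (HZ), the integral in \eqref{noise} is therefore at most $C|A|^\alpha$. To bound $\sL_AW$, use \eqref{gen} with $\rho=1/(2|A|)$. Apply Taylor's formula on $\{|z|\leq\rho\}$, and the Cauchy--Schwarz inequality with the bound just proved on $\{|z|>\rho\}$. This proves \eqref{noise}.

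By It\^o's formula, \eqref{noise} and Doob's inequality,
$$
W(D_t)=W(0)+\int_0^t\Psi(u)\dif u+J_t,\qquad\Psi(u):=\nabla W(D_u)\big(b(u,X_u)-b(u,Y_u)\big),
$$
where
\begin{align}\label{J}
\E\sup_{u\in[s,t]}|J_u-J_s|\leq C\big(\cH_{s,t}^{1/2}+\cH_{s,t}\big).
\end{align}

{\it Step 2: decomposition of the drift.} With $\chi$ as in the proof of Theorem \ref{main1}, let $b_j:=(\chi_{r_j}-\chi_{2r_j})*b$. Then $|\nabla^kb_j|\leq Cr_j^{\beta-k}$ for $k=0,1,2$. Define
$$
\Phi_j(t,x,w):=\nabla W(w)\big(b_j(t,x)-b_j(t,x-w)\big),\qquad\Psi_j(t):=\Phi_j(t,X_t,D_t).
$$
As a function of $x$, $\Phi_j$ has frequency $1/r_j$. Moreover,
\begin{align}\label{Phi}
|\Phi_j|+r_j|\nabla_x\Phi_j|+N(w)|\nabla_w\Phi_j|\leq Cr_j^{\beta-1},\qquad|\Phi_j|\leq Cr_j^\beta/\eta.
\end{align}
For an integer $j_0\geq1/\delta$ to be chosen below, we have $\Psi=\Psi_*+\sum_{j>j_0}\Psi_j$, where the low frequency part satisfies $|\Psi_*|\leq C2^{j_0}$.

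Put $\Upsilon_j(t):=\E[\Psi_j(t)|\sF_{t-h_j}]$ for $t\geq h_j$, and $\Upsilon_j(t):=\Psi_j(t)$ for $t<h_j$. Let $\Xi_j:=\Psi_j-\Upsilon_j$ and
$$
U_{s,t}:=\E\int_s^t\Big(|\Psi_*(u)|+\sum_{j>j_0}|\Upsilon_j(u)|\Big)\dif u,\qquad U:=U_{0,1}.
$$
By the last bound in \eqref{Phi}, $U$ is finite.

Cut $[s,t]$ into consecutive intervals of length $h_j$, the last one possibly shorter. The integrals of $\Xi_j$ over the even intervals form a martingale difference sequence, and so do those over the odd intervals. Since $|\Xi_j|\leq Cr_j^{\beta-1}$, Doob's inequality gives
$$
\E\sup_{u\in[s,t]}\Big|\int_s^u\Xi_j\Big|\leq Cr_j^{\beta-1}h_j^{1/2}(t-s)^{1/2}.
$$
When $t-s\leq h_j$, this bound is immediate. Combining it with \eqref{sum} and \eqref{J}, we get
\begin{align}\label{inc}
\E\sup_{u\in[s,t]}|W(D_u)-W(D_s)|\leq C\big((t-s)^{1/2}+\cH_{s,t}^{1/2}+\cH_{s,t}\big)+U_{s,t},
\end{align}
with $C$ independent of $j_0$. In particular, for $h\leq1$,
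\begin{align}\label{avg}
\int_h^1\E|W(D_t)-W(D_{t-h})|\dif t\leq Ch^{1/2}(1+\cH+U).
\end{align}

{\it Step 3: the bound on $U$.} Let $t\geq h_j$ and $s=t-h_j$. By \eqref{Phi} and \eqref{rel},
$$
|\Psi_j(t)-\Phi_j(t,\hat X_t,D_s)|\leq Cr_j^{\beta-1}\Big(1\wedge\frac{|X_t-\hat X_t|}{r_j}+|W(D_t)-W(D_s)|\Big).
$$
Lemma \ref{smooth}, with $n$ large, gives $|\E[\Phi_j(t,\hat X_t,D_s)|\sF_s]|\leq Cr_j^{\beta-1}\kappa_j$. Now use Lemma \ref{approx}, \eqref{avg} and \eqref{sum}, and bound $|\Upsilon_j|$ by $Cr_j^{\beta-1}$ on $[0,h_j]$. We obtain
$$
U\leq C2^{j_0}+C(1+\cH+U)\sum_{j>j_0}r_j^{\beta-1}\kappa_j.
$$
By \eqref{sum}, we can fix $j_0$, independently of $\eta$, so that the coefficient of $U$ on the right is at most $1/2$. Then $U\leq C(1+\cH)$. The proposition follows from \eqref{inc} with $[s,t]=[0,1]$.
\end{proof}

\subsection{Proof of Theorem \ref{main2} and Corollary \ref{cor}}

\begin{proof}[Proof of Theorem \ref{main2}]
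{\it Pathwise uniqueness.} It suffices to work on $[0,1]$ under \eqref{norm}. Let $X,Y$ be as above, and let $\tau:=\inf\{t:X_t\neq Y_t\}\wedge1$. Then $G_t=0$ for $t<\tau$. By \eqref{osc2},
$$
G_t^\alpha\leq C\big[(\cM g\wedge\eta^{-1})^\alpha(t,X_t)+(\cM g\wedge\eta^{-1})^\alpha(t,Y_t)+\lambda(t)^\alpha\big].
$$
We may take $\sigma=I$ and $b=0$ after time $1$. Under a regular conditional distribution given the past of $(X,Y,Z)$ up to $\tau$, the processes $X_{\tau+\cdot}$ and $Y_{\tau+\cdot}$ solve the time-shifted equation, which again satisfies \eqref{norm}. Applying \eqref{log} to them on $\{\tau<1\}$, we get
$$
\cH\leq C+C\eps^\alpha\,\P(\tau<1)\log(1/\eta).
$$
By Proposition \ref{two}, for $a>\eta$,
$$
\P\Big(\sup_{t\leq1}|D_t|>a\Big)\log(a/\eta)\leq C+C\eps^\alpha\,\P(\tau<1)\log(1/\eta).
$$
Divide by $\log(1/\eta)$, let $\eta\to0$, and then let $a\to0$. This yields
$$
\P(\tau<1)\leq C\eps^\alpha\,\P(\tau<1),
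$$
with $C=C(d,\alpha,\beta,\Lambda)$. If $C\eps^\alpha<1$, then $\tau=1$ almost surely.

{\it Existence.} Let $\sigma^n(t,\cdot):=\varphi_{1/n}*\sigma(t,\cdot)$ if $\lambda(t)\leq\sqrt n$, and $\sigma^n(t,\cdot):=I$ otherwise. By Poincar\'e's inequality and the bound $a_\rho\leq C\eps$, the distance from $\sigma^n(t,y)$ to $\cA$ is at most $C(\eps+n^{-1/2})$. So for small $\eps$ and large $n$, the coefficient $\sigma^n$ satisfies our hypotheses with $(2\Lambda,C\eps)$ in place of $(\Lambda,\eps)$ and with the same $\lambda$.

The equation with the Lipschitz coefficients $(\sigma^n,\varphi_{1/n}*b)$ has a solution $X^n$. After a further decrease of $\eps$, \eqref{kry} holds for $X^n$ uniformly in $n$. The coefficients are uniformly bounded, so along a subsequence $X^n$ converges in law to a c\`adl\`ag process $X^\infty$.

The proof of Lemma \ref{osc} shows that
$$
|\sigma^m-\sigma|\leq C\big(m^{-1/2}+1_{\{\cM g>\sqrt m\}}+1_{\{\lambda>\sqrt m\}}\big).
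$$
The time sections of $\{\cM g>\sqrt m\}$ are open and have measure at most $Cm^{-d/2}$. By the portmanteau theorem and Fatou's lemma, \eqref{kry} for this set passes to $X^\infty$. Hence
\begin{align}\label{unif}
\lim_{m\to\infty}\ \sup_{n\leq\infty}\ \E\int_0^T|\sigma^m-\sigma|(t,X^n_t)\dif t=0.
\end{align}

For $f\in C_c^\infty(\R^d)$, the map $(A,y)\mapsto\sL_Af(y)$ is bounded and uniformly continuous on $\{|A|\leq2\Lambda\}\times\R^d$. In the martingale problem for $X^n$, replace $\sigma^n$ by $\sigma^m$, which is continuous in space. Let $n\to\infty$ and then $m\to\infty$, and control the errors by \eqref{unif}. It follows that $X^\infty$ solves the martingale problem for $\sL_{\sigma(t,y)}+b(t,y)\cdot\nabla$.

Every solution of this martingale problem is the law of a weak solution of \eqref{sde} \cite{Ku2}. Finally, weak existence and pathwise uniqueness imply strong existence, by the Yamada--Watanabe theorem \cite{Ku1}.
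\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We check that (H$\sigma$)$_\eps$ holds for every $\eps>0$. In case (a) with $p=\infty$, take $g=0$ and $\lambda(t)=\|\nabla\sigma(t,\cdot)\|_\infty$. If $d<p<\infty$, take
$$
\lambda(t):=\big(\eps^{-d}\|\nabla\sigma(t,\cdot)\|_p^p\big)^{1/(p-d)},\qquad g:=|\nabla\sigma|1_{\{|\nabla\sigma|>\lambda\}}.
$$
Then $\|g(t,\cdot)\|_d\leq\eps$, and $\lambda\in L^\alpha_{loc}$ because $\alpha p/(p-d)\leq q$. In case (b), write $\nabla\sigma=g_1+g_2$ with $g_1\in L^d$ and $g_2\in L^\infty$. Take $g=|g_1|1_{\{|g_1|>k\}}$ and $\lambda=k+\|g_2\|_\infty$, with $k$ large.
\end{proof}

\subsection{Proof of Theorem \ref{main3}}

Let $Z$ be isotropic $\alpha$-stable, let $b=0$, and let $\sigma$ take orthogonal values. Then every solution $X$ from $0$ has the same characteristics as $Z$, and hence the same law. Moreover, $Z=\int\sigma(t,X_{t-})^{-1}\dif X_t$. Conversely, this formula turns an isotropic stable process $X$ into a weak solution. So weak solutions exist, and the joint law of $(X,Z)$ is unique.

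If one solution is strong, then all solutions are the same functional of their noise. Together with the Yamada--Watanabe theorem, this shows that strong existence and pathwise uniqueness are equivalent here. It is enough to disprove either one. We write points of $\R^d$ as $y=(y',y'')\in\mathbb C\times\R^{d-2}$, and put $O_\phi y:=(e^{i\phi}y',y'')$.

\begin{proof}[Proof of (a)]
Let $\chi:\R_+\to[0,1]$ now be a smooth function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For constants $L,k\geq1$ and $\kappa>0$, to be chosen in this order, define
$$
\phi(s,y):=k\,\chi\Big(\frac{|y|}{4L}\Big)\,\mathrm{Re}\big(e^{-is/\kappa}y'\big),\qquad\sigma(t,x):=O_{\phi(\log t,\;t^{-1/\alpha}x)}.
$$
This $\sigma$ satisfies the bound in (a). In particular $\|\nabla\sigma(t,\cdot)\|_p\leq Ct^{(d/p-1)/\alpha}$, which gives the last assertion of the theorem.

For $t_0\in(0,1)$, let $X$ and $Y$ be the solutions that start at time $t_0$ from $0$ and from $-t_0^{1/\alpha}e_1$. Then $X''=Y''$. The pair
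$$
y_s:=e^{-s/\alpha}X_{e^s},\qquad w_s:=e^{-s/\alpha}(X'_{e^s}-Y'_{e^s})
$$
starts from $(0,1)$ at time $\log t_0$ and has generator
$$
\mathcal GF=-\frac1\alpha(y\cdot\nabla_y+w\cdot\nabla_w)F+\mathrm{p.v.}\!\int\big[F(y+O_{\phi(s,y)}z,\,w+az')-F(y,w)\big]\nu(\dif z),
$$
where $a:=e^{i\phi(s,y)}-e^{i\phi(s,y-(w,0))}$. Put $G:=|a|/|w|$, so that $G\leq Ck$.

Fix $0<\theta<(2-\alpha)\wedge(\alpha/4)$, and let $P(y):=\langle y\rangle^{2\theta}$ and $V(y,w):=|w|^{-\theta}P(y)$. The projection $Z'$ is a planar isotropic stable process. Since $\theta<2-\alpha$, the composition formula for Riesz kernels gives $\Delta^{\alpha/2}|w|^{-\theta}=-c|w|^{-\theta-\alpha}$ in the plane, with $c>0$. By scaling,
\begin{gather}
\mathrm{p.v.}\!\int\big(|w+az'|^{-\theta}-|w|^{-\theta}\big)\nu(\dif z)=-2c_0G^\alpha|w|^{-\theta},\notag\\
\int\big(|w+az'|^{-\theta}-|w|^{-\theta}\big)^2\nu(\dif z)=CG^\alpha|w|^{-2\theta},\label{sq}
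\end{gather}
with $c_0>0$. Since $4\theta<\alpha$, we also have
$$
|\Delta^{\alpha/2}P|\leq C\langle y\rangle^{-\alpha}P,\qquad\int|P(y+z)-P(y)|^2\nu(\dif z)\leq C\langle y\rangle^{-\alpha}P^2.
$$
The first order part of $\mathcal GV$ equals $\frac\theta\alpha(2\langle y\rangle^{-2}-1)V$. For the integral part we use the product rule. By the Cauchy--Schwarz inequality, the cross term is at most
$$
CG^{\alpha/2}\langle y\rangle^{-\alpha/2}V\leq\big(c_0G^\alpha+C\langle y\rangle^{-\alpha}\big)V.
$$
Hence there are constants $c_1,C_1>0$ and $L\geq1$, none of which depends on $\phi$, such that
\begin{align}\label{lyap}
\mathcal GV\leq\big(-c_0G^\alpha-2c_1+C_11_{|y|\leq L}\big)V.
\end{align}

Let $\xi(y,w):=\chi(|y|/L)\chi(2k|w|)$ and $\vartheta:=s/\kappa-\arg w$. On the support of $\xi$,
$$
\phi(s,y)-\phi(s,y-(w,0))=k|w|\cos\vartheta\in[-1,1].
$$
There we have $G\geq\frac k2|\cos\vartheta|$, and so $G^\alpha\geq(k/2)^\alpha\cos^2\vartheta$. Thus we can fix $k$ so large that $c_0G^\alpha\geq C_1\xi(1+\cos2\vartheta)$ everywhere. The function $(1_{|y|\leq L}-\xi)V$ is bounded above, so \eqref{lyap} yields
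$$
\mathcal GV\leq-2c_1V-C_1\xi V\cos2\vartheta+C.
$$

We remove the oscillating term with the corrector $F:=\frac12C_1\xi V\sin2\vartheta$, which satisfies $\kappa\,\partial_sF=C_1\xi V\cos2\vartheta$. It is supported in $\{|y|\leq2L\}$, and $|\nabla_y^i\nabla_w^jF|\leq C|w|^{-\theta-j}$ for $i+j\leq2$. Use Taylor's formula for small $z$, and \eqref{sq} with the Cauchy--Schwarz inequality for the remaining $z$. This gives $|F|+|\mathcal GF|\leq CV$, with $C$ independent of $\kappa$. So for small $\kappa$, the function $\tilde V:=V+\kappa F$ satisfies
$$
V/2\leq\tilde V\leq2V,\qquad(\partial_s+\mathcal G)\tilde V\leq-c_1\tilde V+C.
$$

The process $X'-Y'$ is a time change of a planar stable process, so it stays away from $0$ on bounded time intervals. It\^o's formula, localization and Fatou's lemma now give
$$
\E|X_1-Y_1|^{-\theta}\leq2\,\E\tilde V(0,y_0,w_0)\leq C,
$$
uniformly in $t_0$. Extend $X$ and $Y$ by constants to $[0,t_0]$, and let $t_0\to0$. The laws of $(X,Y,Z)$ are tight. Since $\sigma$ is bounded, and continuous for $t>0$, every limit point consists of two solutions from $0$ driven by the same noise. By Fatou's lemma they satisfy $\E|X_1-Y_1|^{-\theta}\leq C$. Thus $X_1\neq Y_1$ almost surely, and pathwise uniqueness fails.
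\end{proof}

\begin{proof}[Proof of (b)]
We use a symmetry, as in Tanaka's example. Choose $\delta>0$ with $p(1+\delta)<d$, and let $\overline{y'}$ be the complex conjugate of $y'$. If $d=2$, put $n(y):=\overline{y'}$ and $\mathcal U:=\{y\neq0\}$. If $d\geq3$, put
$$
n(y):=\big(\overline{y'},\,(|y|^{1+\delta}-|y'|)^+,0,\dots,0\big),\qquad\mathcal U:=\{|y'|>|y|^{1+\delta}\}.
$$
Let $\sigma(y):=I-2\,n\otimes n/|n|^2$ for $y\neq0$, and $\sigma(0):=I$. For $d\geq3$ we have $|n|\geq|y|^{1+\delta}/2$ and $|\nabla n|\leq C(1+|y|^\delta)$. So in all dimensions
$$
|\nabla\sigma(y)|\leq C\big(|y|^{-1-\delta}+|y|^{-1}\big),
$$
and $\nabla\sigma\in L^p+L^\infty$. For $y\in\mathcal U$, the matrix $\sigma(y)$ acts by $z\mapsto(-e^{-2i\arg y'}\,\overline{z'},z'')$. Therefore, with $O:=O_{2\pi/3}$,
\begin{align}\label{equiv}
\sigma(Oy)=O\sigma(y),\qquad y\in\mathcal U.
\end{align}

Let $(X,Z)$ be a solution from $0$. We claim that, almost surely, $X_t\in\mathcal U$ for all small $t>0$. Points are polar, so this is clear for $d=2$. Let $d\geq3$. Since $|X_t-y|^{\alpha-d}$ is a supermartingale, $X$ hits a ball $B(y,\rho)$ with probability at most $(\rho/|y|)^{d-\alpha}$. The set $\mathcal U^c\cap\{2^{-j}\leq|y|\leq2^{1-j}\}$ is covered by $C2^{j\delta(d-2)}$ balls of radius $2^{-j(1+\delta)}$ with centres in this set. It is therefore hit with probability at most $C2^{-j\delta(2-\alpha)}$. The Borel--Cantelli lemma proves the claim.

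Put $\tilde X:=OX$ and $\tilde Z:=\int\sigma(\tilde X_{t-})^{-1}\dif\tilde X_t$. Then $(\tilde X,\tilde Z)$ has the same law as $(X,Z)$. By \eqref{equiv} and the claim, for small $t>0$ the event $\{\tilde Z=Z\text{ on }[0,t]\}$ has positive probability. If a strong solution existed, then $X_t$ and $\tilde X_t$ would be the same function of $Z|_{[0,t]}$ and of $\tilde Z|_{[0,t]}$, respectively. We would then have $X_t=OX_t$, that is $X'_t=0$, with positive probability. This is impossible, because $X_t$ has a density.
\end{proof}

\end{document}
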